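\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\codim}{\operatorname{codim}}
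\newcommand{\cha}{\operatorname{char}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On Hilbert schemes of open surfaces of negative Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth quasi-projective surface over an algebraically closed field of arbitrary characteristic, and let $U^{[n]}$ be its Hilbert scheme of $n$ points. We show that $U$ has negative logarithmic Kodaira dimension if and only if $U^{[n]}$ contains a cylinder for all large $n$. If moreover $U$ is rational and has no nonconstant units, then for all large $n$ there is a dominant morphism $\A^{2n}\to U^{[n]}$. In characteristic $0$ these conditions are also necessary. Thus the criteria of Enriques and Castelnuovo, which both fail for open surfaces, hold for their Hilbert schemes. The results apply to the smooth loci of all log terminal del Pezzo surfaces, also in characteristics $2$ and $3$, and the proofs use no classification of such surfaces.
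\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{open surface} is a smooth, irreducible, quasi-projective surface $U$. It has a \emph{log smooth completion} $(X,D)$, where $X$ is smooth and projective and $D=X\setminus U$ is a simple normal crossing divisor. Its \emph{Kodaira dimension} is $\kappa(U)=\kappa(K_X+D)$. A variety is \emph{$\A^1$-ruled} if it has an open subset isomorphic to a cylinder $\A^1\times B$, and \emph{$\A^1$-uniruled} if it receives a dominant morphism from a cylinder. It is \emph{dominated by an affine space} if it receives a dominant morphism from some $\A^N$. Such a morphism has to be defined everywhere, but need not be separable. Throughout, the base field $k$ is algebraically closed and its characteristic is arbitrary.

A projective surface with $\kappa=-\infty$ is ruled, by a theorem of Enriques. If it has trivial Albanese variety, too, then it is rational, by a theorem of Castelnuovo. Much of the theory of open surfaces grew out of attempts to extend these two statements. An open surface with $\kappa=-\infty$ and connected boundary is $\A^1$-ruled \cite{Fuj79,MS80,Rus81}. If the boundary is not negative definite, the surface is still $\A^1$-uniruled. This was proved by Miyanishi and Tsunoda \cite{MT84} for $\cha k=0$, and by Palka and Pe{\l}ka \cite[Corollary 1.4]{PP24} in general. For $\cha k=0$, Keel and McKernan \cite{KM99} settled the remaining case of smooth loci of del Pezzo surfaces, and Zhu \cite{Zhu14} characterized the open surfaces on which two general points are joined by an image of $\A^1$. Results of this kind have recently been obtained in higher dimensions, see \cite{CT26,LT26,Xu26}.

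These general theorems produce curves. They do not produce cylinders or parametrizations, and in fact the literal analogues of both classical criteria are false. There are complex del Pezzo surfaces whose smooth locus is simply connected and not $\A^1$-ruled \cite[\S 21]{KM99}. There are simply connected rational open surfaces with $\kappa=-\infty$ which are not dominated by an affine space \cite[\S 4]{Zhu14}. In positive characteristic, uniruledness does not imply $\kappa=-\infty$ \cite{Shi74}, while the smooth locus of a del Pezzo surface may contain no free rational curve, by an example of Koll\'ar \cite{Xu12}.

Our goal is to show that both criteria hold, with no exceptions, once a point of $U$ is replaced by a sufficiently large finite subscheme. We write $U^{[n]}$ for the Hilbert scheme of $n$ points on $U$. It is a smooth variety of dimension $2n$, and $U^{[1]}=U$.

\begin{theorem}[Enriques criterion]\label{thm:Enriques}
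For an open surface $U$ the following are equivalent.
\begin{enumerate}
\item\label{item:E-kappa} We have $\kappa(U)=-\infty$.
\item\label{item:E-some} The variety $U^{[n]}$ is $\A^1$-ruled for some $n\geq 1$.
\item\label{item:E-all} There is $\epsilon>0$ such that for every sufficiently large $n$, the variety $U^{[n]}$ has an open subset isomorphic to $\A^m\times B$ with $m\geq \epsilon\sqrt{n}$.
\end{enumerate}
\end{theorem}

The next theorem is our main result. By a \emph{unit} we mean an invertible regular function.

\begin{theorem}[Castelnuovo criterion]\label{thm:Castelnuovo}
Let $U$ be an open surface. Consider the following conditions.
\begin{enumerate}
\item\label{item:C-num} We have $\kappa(U)=-\infty$, the surface $U$ is rational, and every unit on $U$ is constant.
\item\label{item:C-all} For every sufficiently large $n$ there is a dominant morphism $\A^{2n}\to U^{[n]}$.
\item\label{item:C-some} The variety $U^{[n]}$ is dominated by an affine space for some $n\geq 1$.
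\end{enumerate}
Then \ref{item:C-num} implies \ref{item:C-all}. If $\cha k=0$ then all three conditions are equivalent.
\end{theorem}

For $\cha k=0$, condition \ref{item:C-num} says that $\kappa(U)=-\infty$ and that the logarithmic irregularity of $U$ vanishes. No single value of $n$ works for all $U$, see Example \ref{ex:no-bound}.

Neither theorem makes an assumption on the boundary. In particular, they cover the case $\bar D=0$ of the following corollary, which is excluded in \cite{MT84,PP24}.

\begin{corollary}[Log del Pezzo surfaces]\label{cor:dP}
Let $\bar X$ be a normal projective rational surface, and let $\bar D$ be a reduced divisor, possibly zero, such that $-(K_{\bar X}+\bar D)$ is ample. Let $U$ be the smooth part of $\bar X\setminus \bar D$. Then $U^{[n]}$ is $\A^1$-ruled for all large $n$. If $\bar D$ is zero or irreducible then $U^{[n]}$ is dominated by $\A^{2n}$ for all large $n$.
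\end{corollary}

A parametrization, unlike a covering family of curves, also yields integral points.

\begin{corollary}[Potential density]\label{cor:integral}
Let $U$ be an open surface over $\bar\Q$ satisfying condition \ref{thm:Castelnuovo}\ref{item:C-num}. Then for every sufficiently large $n$, the variety $U^{[n]}$ has a model over a ring of $S$-integers of a number field whose integral points are Zariski dense.
\end{corollary}

Theorem \ref{thm:Castelnuovo} shows that two general effective $0$-cycles of the same large degree are joined by a single affine line. For these surfaces it is therefore a strong form of the logarithmic Bloch conjecture, which was proved for complex surfaces with $\kappa=-\infty$ in \cite{Zhu15}. For other results on the arithmetic of symmetric powers see \cite{BJL24}.

We move a $0$-cycle by linear equivalence on a curve passing through it. For projective surfaces this method is classical, see e.g.\ \cite{Cor76,Bea99,CT20}. Here we use linear equivalence with modulus at the boundary, and Theorem \ref{thm:Enriques} follows quickly. The affine spaces obtained this way have dimension of order $\sqrt n$ only. To get Theorem \ref{thm:Castelnuovo} we compose them using a rescaling trick of Gromov \cite[3.5.B]{Gro89}, and we measure the progress by the following invariant. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$, and let $U^{(n)}$ be the $n$-th symmetric power of $U$.

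\begin{definition}[Defect]\label{def:defect}
A closed subvariety of $U^{(n)}_{\Omega}$ is \emph{polynomial} if it is the closure of the image of a morphism $\A^N_\Omega\to U^{(n)}_\Omega$ for some $N\geq 0$. It is \emph{general} if it lies in no proper closed subset defined over $k$. The \emph{$n$-th defect} of $U$, denoted by $c_n$, is the least codimension of a general polynomial subvariety of $U^{(n)}_\Omega$.
\end{definition}

We first prove that the sequence $c_n$ is eventually non-increasing, hence bounded. This gives polynomial subvarieties of more than half the dimension. Adding such a subvariety to another one acts by translations on generalized Jacobians, and we show that it lowers the defect unless the latter is already zero, see Proposition \ref{prop:defect}.

We do not decide whether the smooth locus of every log terminal del Pezzo surface is itself dominated by $\A^2$. Our method needs $n$ to be large, cf.\ Remark \ref{rem:n=1}.

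\section{Preliminaries}

\subsection{Linear systems on surfaces of negative Kodaira dimension}

Removing finitely many points from an open surface changes neither its Kodaira dimension nor its units. The minimal model program enters our arguments through the following lemma.

\begin{lemma}\label{lem:MMP}
Let $(X,D)$ be a log smooth completion of an open surface $U$ with $\kappa(U)=-\infty$. Then $(K_X+D)\cdot H<0$ for some very ample divisor $H$. Moreover, $U$ is rational or $\A^1$-ruled.
\end{lemma}
\begin{proof}
By the minimal model and abundance theorems for log surfaces \cite{Fuj84,Tan14}, there is a birational morphism from $(X,D)$ onto a dlt log Mori fiber space $(\bar X,\bar D)$. Hence $K_X+D$ is not pseudoeffective. It is therefore negative on some nef class, and so on some ample one. If the base of the Mori fiber space is a curve then a general fiber is a $\P^1$ meeting $\bar D$ at most once, so $U$ is $\A^1$-ruled, see \cite[Lemma 2.8]{PP24}. Otherwise $\bar X$ is a log terminal del Pezzo surface of rank one, so it is rational, see \cite[Lemma 2.7]{PP24}.
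\end{proof}

A \emph{polarized completion} of $U$ is a triple $(X,D,L)$, where $(X,D)$ is a log smooth completion of the complement of a nonempty finite subset of $U$, and $L$ is a very ample divisor on $X$. Note that $D\neq 0$. To such a triple we attach the numbers
\begin{equation}\label{eq:numbers}
r=\dim|L|,\qquad g=p_a(L),\qquad \pi=g+L\cdot D-1 .
\end{equation}
By adjunction,
\begin{equation}\label{eq:r-pi}
\text{if } r=\tfrac12L\cdot(L-K_X)\quad\text{then}\quad r-\pi=-(K_X+D)\cdot L .
\end{equation}

\begin{lemma}[Linear systems of prescribed dimension]\label{lem:systems}
Let $U$ be a rational open surface with $\kappa(U)=-\infty$. There is $\epsilon>0$ such that for every sufficiently large integer $r$, the surface $U$ has a polarized completion with
\begin{equation*}
\dim|L|=\tfrac12L\cdot(L-K_X)=r\quad\text{and}\quad r-\pi\geq\epsilon\sqrt r .
\end{equation*}
\end{lemma}
\begin{proof}
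Fix a log smooth completion $(X_0,D_0)$ of $U$ and a divisor $H$ as in Lemma \ref{lem:MMP}. Put $r_\ell=\dim|\ell H|$. Since $X_0$ is rational, we have $r_\ell=\frac12\ell H\cdot(\ell H-K_{X_0})$ for large $\ell$. Let $\ell$ be the least integer such that $r_\ell>r$. Then $\ell$ has order $\sqrt r$, and $r_\ell-r=O(\ell)$. Write
\begin{equation*}
r_\ell-r=\tfrac12m(m+1)+s,\qquad m\geq 1,\quad 0\leq s\leq m .
\end{equation*}
We have $m=O(\sqrt\ell)$, so $m+s<\ell$ if $r$ is large.

Let $X\to X_0$ be the blowup at $s+1$ distinct points of $U$, with exceptional curves $E_0,\dots,E_s$. Put $D=D_0+\sum_iE_i$ and
\begin{equation*}
L=\ell H-mE_0-\sum_{i\geq 1}E_i=(\ell-m-s)H+m(H-E_0)+\sum_{i\geq1}(H-E_i).
\end{equation*}
The systems $|H|$ and $|H-E_i|$ have no base points and together embed $X$, so $L$ is very ample. Since $\ell>m+s$, a point of multiplicity $m$ and $s$ simple points impose independent conditions on $|\ell H|$. Thus $\dim|L|=r=\frac12L\cdot(L-K_X)$. Formula \eqref{eq:r-pi} gives
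\begin{equation*}
r-\pi=-\ell\,(K_{X_0}+D_0)\cdot H-2m-2s\geq \ell-O(\sqrt\ell),
\end{equation*}
as needed.
\end{proof}

\subsection{Generalized Jacobians}\label{sec:Jac}

We refer to \cite[Chapter V]{Ser88} and \cite[Chapters 8, 9]{BLR90}. Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a field. Let $\Delta\subseteq C$ be a nonzero, geometrically reduced divisor. Put $C^\circ=C\setminus\Delta$ and $\pi=g+\deg\Delta-1$.

The variety $\Pic^n(C,\Delta)$ parametrizes pairs $(\cL,\tau)$, where $\cL$ is a line bundle of degree $n$ and $\tau$ is a nowhere vanishing section of $\cL|_\Delta$. These pairs have no nontrivial automorphisms, so there is a universal one. The group $J=\Pic^0(C,\Delta)$ is an extension of $\Jac(C)$ by a torus, it has dimension $\pi$, and $\Pic^n(C,\Delta)$ is a $J$-torsor. An effective divisor $z$ on $C^\circ$ has a class $[z]=(\cO_C(z),1)$. This defines the \emph{Abel map}
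\begin{equation*}
(C^\circ)^{(n)}\longrightarrow\Pic^n(C,\Delta).
\end{equation*}
Over an algebraically closed field, $J$ is generated by differences of classes of points of $C^\circ$. Hence a nontrivial character of $J$ gives a nonconstant unit on $C^\circ$.

\begin{lemma}\label{lem:Abel}
If $n\geq\pi$ then over a dense open subset of $\Pic^n(C,\Delta)$ the Abel map is a trivial $\A^{n-\pi}$-bundle.
\end{lemma}
\begin{proof}
The fiber over $(\cL,\tau)$ consists of the sections of $\cL$ which restrict to $\tau$. We have $\chi(\cL(-\Delta))=n-\pi\geq0$, so $H^1(\cL(-\Delta))=0$ on a dense open subset. There $\tau$ extends to $C$, and the Abel map is a torsor under the vector bundle with fibers $H^0(\cL(-\Delta))$. Such a torsor is Zariski locally trivial.
\end{proof}

Given a polarized completion $(X,D,L)$, we apply this to smooth members $C\in|L|$ for which $\Delta=D|_C$ is reduced. By Bertini's theorem a general member has these properties. The numbers $g$ and $\pi$ then agree with \eqref{eq:numbers}.

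\subsection{Morphisms from affine spaces}

In this subsection, $K$ is any algebraically closed field.

\begin{lemma}[{Rescaling, cf.\ \cite[3.5.B]{Gro89}}]\label{lem:rescaling}
Let $V$ be a variety over $K$, let $s\colon\A^N\to V$ be a morphism, and put $F=K(\A^N)$. Let $\phi\colon\A^m_F\to V$ be a $K$-morphism whose restriction to the origin is the generic point of $s$. Then for some nonzero $h\in K[\A^N]$, the rational map $(b,t)\mapsto\phi(b,h(b)t)$ is a morphism $\A^N\times\A^m\to V$. Its image has the same closure as the image of $\phi$.
\end{lemma}
\begin{proof}
Put $R=K[\A^N]$. Choose finitely many affine open sets $V_i\subseteq V$ whose preimages under $s$ are nonempty and cover $\A^N$. Choose finitely many generators of each $K[V_i]$. For such a generator $x$, the function $x\circ\phi$ is regular at the origin of $\A^m_F$, so
\begin{equation*}
x\circ\phi=x\circ s+P/Q,\qquad P,Q\in R[t],\quad P(0)=0,\quad Q(0)\neq0 .
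\end{equation*}
Choose a nonzero $f\in R$ which is divisible by all the elements $Q(0)$, and such that $\phi$ extends to a morphism on $\{f\neq0\}\times\A^m$. Put $h=f^2$. Then $P(ht)=Q(0)fP_1$ and $Q(ht)=Q(0)(1+fQ_1)$ for some $P_1,Q_1\in R[t]$. Therefore
\begin{equation*}
x\circ\phi(b,h(b)t)=x\circ s+\frac{fP_1}{1+fQ_1}.
\end{equation*}
This function is regular at every point $(b,t)$ such that $f(b)=0$ and $s(b)\in V_i$. So our map is regular along $\{f=0\}$, and elsewhere it is regular by the choice of $f$. The last assertion holds because $h$ is invertible in $F$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Gro89,Win90}}]\label{lem:codim-2}
If $Z\subseteq\A^N$ is closed and $\codim Z\geq2$ then $\A^N\setminus Z$ is dominated by an affine space.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_N$ be a basis, and let $Z_i\neq\A^N$ be the closure of $Z+Ke_i$. Fix a point $z\notin\bigcup_iZ_i$. Suppose that $s$ is a morphism from an affine space to $\A^N\setminus Z$ with image dense in $z+\langle e_1,\dots,e_{i-1}\rangle$. Its generic point is not in $Z_i$, so Lemma \ref{lem:rescaling} applies to $\phi(t)=s+te_i$. We conclude by induction on $i$.
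\end{proof}

\subsection{Generic points}\label{sec:generic}

To avoid questions of separability, we count dimensions using points with coordinates in $\Omega$. The subfields of $\Omega$ considered below contain $k$ and have finite transcendence degree over it. For such a field $F$ and a tuple $x$ of points, we write $\td(x/F)$ for the transcendence degree of $F(x)$ over $F$. It is the dimension of the \emph{locus} of $x$ over $F$, that is, of the least closed set defined over $F$ which contains $x$. The point $x$ is \emph{generic in $V$ over $F$} if this locus is $V$. Two extensions of $F$ are \emph{free over $F$} if their transcendence degrees over $F$ add up to that of their compositum.

We use repeatedly the fact that $m$ generic points of a surface impose independent conditions on a linear system of dimension at least $m$.

\begin{lemma}\label{lem:generic}
Let $\Lambda$ be a linear system on a smooth projective surface $X$, defined over $F$, with $\dim\Lambda\geq m$. Let $C$ be generic in $\Lambda$ over $F$, and assume that $C$ is irreducible over $\Omega$. If $z$ is generic in $C^{(m)}$ over $F(C)$ then $z$ is generic in $X^{(m)}$ over $F$.
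\end{lemma}
\begin{proof}
Let $z'$ be generic in $X^{(m)}$ over $F$. Let $C'$ be generic over $F(z')$ among the members of $\Lambda$ through $z'$. Then $\td(C',z'/F)=2m+\dim\Lambda-m$. Since $\td(z'/F(C'))\leq m$, we get $\td(C'/F)=\dim\Lambda$ and $\td(z'/F(C'))=m$. Hence $(C,z)$ and $(C',z')$ have the same locus over $F$.
\end{proof}

\section{Proof of Theorem \ref{thm:Enriques}: cylinders in Hilbert schemes}

We begin with the obstruction. For complex projective surfaces it is well known, see \cite{AA03}. In positive characteristic, a quotient of a log canonical pair by a finite group need not be log canonical. We get around this using Frobenius splittings of symmetric powers, as in \cite{KT01}.

\begin{lemma}[Log pluricanonical forms]\label{lem:forms}
Assume that $\kappa(U)\geq0$, and let $n\geq 1$. Then for some $m\geq1$ there is a nonzero regular $m$-canonical form on $U^{[n]}$ whose pole along any prime divisor on any normal birational model has order at most $m$.
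\end{lemma}
\begin{proof}
Let $(X,D)$ be a log smooth completion of $U$. Let $D^{(n)}\subseteq X^{(n)}$ be the reduced divisor of cycles which meet $D$. The variety $X^{(n)}$ is normal and $\Q$-factorial, and the map $X^n\to X^{(n)}$ is \'etale in codimension one.

We claim that $(X^{(n)},D^{(n)})$ is log canonical. If $\cha k=0$ this follows from \cite[Proposition 5.20]{KM98}. Assume $\cha k>0$. The sets $X_0^{(n)}$, where $X_0\subseteq X$ is open and affine, cover $X^{(n)}$. Since $D$ has simple normal crossings, $X_0$ has a Frobenius splitting compatible with $D$: such splittings exist locally, and on an affine variety this suffices. Its $n$-th tensor power is an $S_n$-equivariant splitting of $X_0^n$, compatible with $\sum_i\mathrm{pr}_i^*D$. Restricting to invariant functions we get a splitting of $X_0^{(n)}$ compatible with $D^{(n)}$. Thus the pair is $F$-pure, hence log canonical by \cite[Theorem 3.3]{HW02}.

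Choose a nonzero section $\omega$ of $m(K_X+D)$ with $m$ even. The product $\prod_i\mathrm{pr}_i^*\omega$ is $S_n$-invariant, so it descends to a section $\theta$ of $m(K_{X^{(n)}}+D^{(n)})$. By the claim, all poles of $\theta$ have order at most $m$. The Hilbert--Chow morphism $U^{[n]}\to U^{(n)}$ is crepant \cite[\S 7.4]{BK05}, so $\theta$ is regular on $U^{[n]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Enriques}]
Clearly, \ref{item:E-all} implies \ref{item:E-some}. A nonzero regular $m$-canonical form on $\A^1\times B$ has a pole of order at least $2m$ along $\{\infty\}\times B$. So \ref{item:E-some} implies \ref{item:E-kappa} by Lemma \ref{lem:forms}.

Assume \ref{item:E-kappa}. Suppose first that $U$ contains a cylinder $\A^1\times B$. The sets of $n$ points of this cylinder with distinct images in $B$ form an open subset of $U^{[n]}$. It is a vector bundle of rank $n$ over an open subset of $B^{(n)}$, so \ref{item:E-all} holds.

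By Lemma \ref{lem:MMP} we can now assume that $U$ is rational. Let $(X,D,L)$ be the polarized completion from Lemma \ref{lem:systems} with $r=n$. Let $S\subseteq|L|$ be the open set of smooth members $C$ such that $D|_C$ is reduced, and put
\begin{equation*}
I=\{(C,Z)\in S\times(X\setminus D)^{[n]}:Z\subseteq C\}.
\end{equation*}
The fiber of $I\to S$ over $C$ is $(C^\circ)^{(n)}$. Let $I^\circ\subseteq I$ be the open subset where $h^0(X,\cI_Z(L))=1$. As $h^0(X,L)=n+1$, this condition means that the restriction $H^0(X,L)\to H^0(Z,L)$ is surjective. Its kernels then form a line bundle, so the projection $I^\circ\to U^{[n]}$ is an open embedding.

Since $H^1(X,\cO_X)=0$, for $(C,Z)\in I$ we have
\begin{equation*}
h^0(X,\cI_Z(L))=1+h^0(C,L|_C-Z).
\end{equation*}
Hence membership in $I^\circ$ depends only on $C$ and on the class $[Z]$. Moreover, $\deg(L|_C-Z)=L^2-r=g-1$, so the condition holds for a general class.

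Apply Lemma \ref{lem:Abel} to the curve over the generic point $\eta$ of $S$. It shows that the fiber of $I^\circ$ over $\eta$ has an open subset of the form $\A^{n-\pi}\times B_\eta$. Spreading it out over an open subset of $S$, we get an open subset $\A^{n-\pi}\times B$ of $U^{[n]}$. We have $n-\pi\geq\epsilon\sqrt n$, so \ref{item:E-all} holds.
\end{proof}

\section{Domination by affine spaces}

We now state two propositions and deduce from them Theorem \ref{thm:Castelnuovo} and its corollaries. They are proved in Sections \ref{sec:defect} and \ref{sec:simple}. We call a polarized completion $(X,D,L)$ \emph{simple} if a member $C\in|L|$ which is generic over $k$ has the following two properties over $\Omega$: the abelian variety $\Jac(C)$ is simple, and every unit on $C\setminus D$ is constant.

\begin{proposition}[Behavior of the defect]\label{prop:defect}
Let $(X,D,L)$ be a polarized completion of an open surface $U$, and let $r,g,\pi$ be as in \eqref{eq:numbers}. Let $n,j\geq1$ be integers such that
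\begin{equation*}
\pi\leq n\quad\text{and}\quad n+2j\leq r .
\end{equation*}
Then the following hold.
\begin{enumerate}
\item\label{item:weak} We have $c_{n+j}\leq c_n$.
\item\label{item:strict} If $(X,D,L)$ is simple, $c_j<j\leq g$ and $c_n>0$, then $c_{n+j}<c_n$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Existence of simple completions]\label{prop:simple}
Let $U$ be a rational open surface on which every unit is constant, and let $(X,D,H)$ be its polarized completion. Then $(X,D,\ell H)$ is simple for all large $\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Castelnuovo}]
Assume \ref{item:C-num}. For large $n$, Lemma \ref{lem:systems} gives a polarized completion with $r=n+2$ and $\pi\leq n$. So $c_{n+1}\leq c_n$ by Proposition \ref{prop:defect}\ref{item:weak}. Hence there are integers $c\geq 0$ and $n_0$ such that $c_n=c$ for all $n\geq n_0$.

Suppose $c>0$. Fix $j>\max\{c,n_0\}$, so $c_j<j$. Let $(X,D)$ be a log smooth completion of the complement of a point in $U$. Let $H$ be as in Lemma \ref{lem:MMP}, and put $L=\ell H$. As $\ell$ grows, the numbers $g$ and $\pi$ tend to infinity, and by \eqref{eq:r-pi} so does $r-\pi$. For large $\ell$, the completion $(X,D,L)$ is simple by Proposition \ref{prop:simple}, and Proposition \ref{prop:defect}\ref{item:strict} applies with $n=\pi\geq n_0$. It gives $c=c_{n+j}<c_n=c$, a contradiction.

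Thus $c=0$. So for $n\geq n_0$ there is a dominant morphism $\A^N_\Omega\to U^{(n)}_\Omega$. It is defined over a finitely generated $k$-algebra, and specializing at a general closed point we get a dominant morphism $\A^N\to U^{(n)}$ over $k$. The Hilbert--Chow morphism is proper and birational, so the induced rational map to $U^{[n]}$ is defined outside a subset of codimension at least two. By Lemma \ref{lem:codim-2}, $U^{[n]}$ is dominated by an affine space. Restricting to a general affine subspace of dimension $2n$ we get \ref{item:C-all}.

Clearly, \ref{item:C-all} implies \ref{item:C-some}. Assume that \ref{item:C-some} holds and $\cha k=0$. Then $\kappa(U^{[n]})=-\infty$, so $\kappa(U)=-\infty$ by Lemma \ref{lem:forms}. Let $G$ be an abelian variety or the multiplicative group. A nonconstant morphism $U\to G$ would give, by summation, a nonconstant morphism $U^{[n]}\to G$. This is impossible, because all morphisms $\A^N\to G$ are constant. So every unit on $U$ is constant, and a completion of $U$ is a ruled surface with trivial Albanese variety. Such a surface is rational, which proves \ref{item:C-num}.
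\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dP}]
Let $(X,D)$ be a log smooth completion of $U$ which dominates $\bar X$. A section of $m(K_X+D)$ gives a section of $m(K_{\bar X}+\bar D)$, so $\kappa(U)=-\infty$. The divisor on $\bar X$ of a unit on $U$ is supported on $\bar D$, so it vanishes if $\bar D$ is zero or irreducible. It remains to apply Theorems \ref{thm:Enriques} and \ref{thm:Castelnuovo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
A dominant morphism $\A^{2n}\to U^{[n]}$ over $\bar\Q$ extends to a morphism of models over a ring of $S$-integers of some number field. The integral points of $\A^{2n}$ are dense, hence so are their images.
\end{proof}

\begin{example}[No uniform bound on $n$]\label{ex:no-bound}
Assume $\cha k=0$. Let $u\colon U\to\A^1$ be a surjective $\A^1$-fibration with irreducible fibers of multiplicity two over distinct points $\lambda_1,\dots,\lambda_\nu$. Then $U$ satisfies \ref{thm:Castelnuovo}\ref{item:C-num}. We claim that $U^{[n]}$ is not dominated by an affine space if $2n<\nu$.

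Sending $Z$ to $\prod_{x\in Z}(T-u(x))$, we map $U^{[n]}$ onto the space $\A^n$ of monic polynomials $f(T)$ of degree $n$. The divisor of $f(\lambda_i)$ on $U^{[n]}$ is even. So after pulling back along a dominant morphism $\A^N\to U^{[n]}$, each $f(\lambda_i)$ becomes a square. Then $\A^N$ dominates the covering $\{y_i^2=f(\lambda_i),\ i=1,\dots,\nu\}$ of $\A^n$. The closure of this covering in $\P^\nu$ is a smooth complete intersection of $\nu-n$ quadrics, with canonical bundle $\cO(\nu-2n-1)$. It is not unirational, a contradiction.
\end{example}

\begin{remark}[The case $n=1$]\label{rem:n=1}
Assume that $\cha k=0$, that two general points of $U$ are joined by an image of $\A^1$, and that $U$ has a minimal model with nonzero boundary. Then $U$ itself is dominated by an affine space. Indeed, by \cite{MT84} the surface $U$ contains a cylinder or the complement of a finite subset of $\A^2/G$, for a finite group $G$. In the first case we apply Lemma \ref{lem:rescaling} to a horizontal image of $\A^1$ and to the translations of the cylinder. In the second case we apply Lemma \ref{lem:codim-2}. If all minimal models have zero boundary, we do not know the answer.
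\end{remark}

\section{Proof of Proposition \ref{prop:defect}: lowering the defect}\label{sec:defect}

We keep the notation of Proposition \ref{prop:defect}. Choose general polynomial subvarieties $W\subseteq U^{(n)}_\Omega$ and $P\subseteq U^{(j)}_\Omega$ of codimension $c_n$ and $c_j$, respectively. We will add a cycle from $W$ to a cycle from $P$, and move the sum along a member of $|L|$.

\subsection{The construction}

Let $K_1,K_2\subseteq\Omega$ be algebraically closed fields of finite transcendence degree over $k$, over which $W$ and $P$, respectively, are defined together with their parametrizations. Replacing $P$ by its image under an automorphism of $\Omega$ over $k$, we can assume that $K_1$ and $K_2$ are free over $k$. Let $K$ be the algebraic closure of $K_1K_2$.

Let $(w,a)$ be generic in $W\times P$ over $K$. Then $K_1(w)$ and $K_2(a)$ are free over $k$. Since $W$ and $P$ are general, $(w,a)$ is generic in $U^{(n)}\times U^{(j)}$ over $k$, and $w$ is generic in $U^{(n)}$ over $K_2(a)$. In particular, $w+a$ consists of $n+j$ distinct points of $X\setminus D$, and the members of $|L|$ through them form a projective space of dimension $r-n-j$ over $k(w,a)$. Let $C$ be generic in this space over $K(w,a)$.

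\begin{claim}\label{cl:free}
The curve $C$ is generic in $|L|$ over $k$, and $(w,a)$ is generic in $C^{(n)}\times C^{(j)}$ over $k(C)$. The fields $K_1(w,C)$ and $K_2(a,C)$ are free over $k(C)$, and $\td(C/K_2(a))=r-j$.
\end{claim}
\begin{proof}
We have $\td(w,a,C/k)=2(n+j)+(r-n-j)=r+n+j$. As $\td(C/k)\leq r$ and $\td(w,a/k(C))\leq n+j$, both are equalities. This proves the first assertion.

Let $t_1$ and $t_2$ be the transcendence degrees of $K_1(w)$ and $K_2(a)$ over $k$. Since $\td(C/K_1(w))\leq r-n$, the field $K_1(w,C)$ has transcendence degree at most $t_1-n$ over $k(C)$. Likewise, $\td(C/K_2(a))\leq r-j$, so $K_2(a,C)$ has transcendence degree at most $t_2-j$ over $k(C)$. Their compositum has transcendence degree $t_1+t_2-n-j$ over $k(C)$. Hence all these inequalities are equalities, and the two fields are free.
\end{proof}

Thus $C$ is smooth and irreducible, and $\Delta=D|_C$ is reduced. By Claim \ref{cl:free}, $w$ is generic in $C^{(n)}$ over $K_2(a,C)$. Since $n\geq\pi$, Lemma \ref{lem:Abel} shows that the classes $[w]$ and $[w+a]$ are generic over $K_2(a,C)$, too. So the fibers of the Abel maps through $w$ and $w+a$ are affine spaces of dimensions $n-\pi$ and $n+j-\pi$.

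Let $w'$ be generic over $K(w,a,C)$ in the fiber through $w+a$. Let $W'\subseteq U^{(n+j)}_\Omega$ be the locus of $w'$ over $K$.

\begin{claim}\label{cl:W'}
The subvariety $W'$ is polynomial and general. More precisely, $w'$ is generic in $C^{(n+j)}$ over $K_2(a,C)$, and generic in $U^{(n+j)}$ over $K_2(a)$.
\end{claim}
\begin{proof}
We have $\td([w']/K_2(a,C))=\pi$, and $w'$ is generic in its fiber, so $\td(w'/K_2(a,C))=n+j$. By Claim \ref{cl:free}, $C$ is generic over $K_2(a)$ in the system of members of $|L|$ through $a$. This system has dimension $r-j\geq n+j$. By Lemma \ref{lem:generic}, $w'$ is generic in $U^{(n+j)}$ over $K_2(a)$. In particular, $W'$ is general.

Adding the parametrizations of $W$ and $P$, we get a morphism $s\colon\A^N_K\to U^{(n+j)}_K$ and an embedding $K(w,a)\subseteq K(\A^N)$ under which the generic point of $s$ is $w+a$. The extension $K(w,a,C)$ of $K(w,a)$ is purely transcendental. So after adding variables on which $s$ does not depend, we can assume that $K(w,a,C)\subseteq K(\A^N)$. The fiber of the Abel map through $w+a$ is an affine space over $K(w,a,C)$ with origin $w+a$, and it maps to $U^{(n+j)}$. By Lemma \ref{lem:rescaling}, $W'$ is polynomial.
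\end{proof}

It follows that $c_{n+j}\leq\codim W'$. We now compare this number with $c_n=\codim W$.

\subsection{The dimension count}

Put $\gamma=\td(C/K_2)$. By Claim \ref{cl:free} we have $r-j\leq\gamma\leq r$. Define
\begin{equation*}
\alpha=n-\td(w/K(C)),\qquad \alpha'=n+j-\td(w'/K(C)),\qquad \beta=\gamma-\td(C/K).
\end{equation*}
Here $\beta$ counts the conditions which $W$ imposes on the curve, while $\alpha$ and $\alpha'$ count those imposed on a cycle once the curve is fixed.

\begin{claim}\label{cl:count}
We have $\td(C/K(w))=\gamma-n$, and
\begin{equation*}
\codim W=\alpha+\beta,\qquad\codim W'\leq\alpha'+\beta .
\end{equation*}
\end{claim}
\begin{proof}
Since $\td(w/K_2)=2n$ and $\td(w/K_2(C))=n$, we have $\td(C/K_2(w))=\gamma-n$. In the same way, Claim \ref{cl:W'} gives $\td(C/K_2(w'))=\gamma-n-j$.

By construction, $\td(a,C/K(w))=\dim P+r-n-j$. This is also an upper bound for $\td(a,C/K_2(w))$. So the fields $K(w)$ and $K_2(w,a,C)$ are free over $K_2(w)$, and hence $\td(C/K(w))=\gamma-n$. We obtain
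\begin{align*}
\dim W&=\td(C/K)+\td(w/K(C))-\td(C/K(w))\\
&=(\gamma-\beta)+(n-\alpha)-(\gamma-n)=2n-\alpha-\beta .
\end{align*}
The same computation for $w'$, together with the inequality $\td(C/K(w'))\leq\td(C/K_2(w'))$, gives $\dim W'\geq2(n+j)-\alpha'-\beta$.
\end{proof}

Let $F$ be the algebraic closure of $K(C)$. Let $Y\subseteq\Pic^n(C,\Delta)$ and $Q\subseteq\Pic^j(C,\Delta)$ be the loci of $[w]$ and $[a]$ over $F$. They are closed and irreducible.

\begin{claim}\label{cl:sum}
We have $\alpha'=\pi-\dim(Y+Q)\leq\pi-\dim Y\leq\alpha$.
\end{claim}
\begin{proof}
By Claim \ref{cl:free}, the fields $F(w)$ and $F(a)$ are free over $F$. So the locus of $[w']=[w]+[a]$ over $F$ is the closure of $Y+Q$. As $w'$ is generic in its fiber, we get $\td(w'/F)=\dim(Y+Q)+n+j-\pi$, which is the first equality. The fiber through $w$ has dimension $n-\pi$, so $\td(w/F)\leq\dim Y+n-\pi$, which is the last inequality.
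\end{proof}

Claims \ref{cl:W'}--\ref{cl:sum} prove Proposition \ref{prop:defect}\ref{item:weak}.

\subsection{The case of equality}

Assume now that the hypotheses of Proposition \ref{prop:defect}\ref{item:strict} hold. By Claim \ref{cl:count}, it is enough to prove that $\alpha'<\alpha$.

\begin{claim}\label{cl:alpha}
We have $\alpha>0$.
\end{claim}
\begin{proof}
Suppose $\alpha=0$. Write $w=x_1+\dots+x_n$, and let $\tilde W\subseteq U^n_\Omega$ be the locus of $x=(x_1,\dots,x_n)$ over $K$. The point $x$ is generic in $C^n$ over $K(C)$, so $\tilde W$ contains $(C\setminus D)^n$. The same holds for the image of $C$ under any automorphism of $\Omega$ over $K(x)$.

By Claim \ref{cl:count} we have $\td(C/K(x))=\gamma-n\geq r-j-n>0$. So there are infinitely many such images, and their union is dense in $X$. Each of them passes through $x_1,\dots,x_n$. It follows that $\tilde W$ contains every tuple obtained from $x$ by changing one coordinate arbitrarily. Since $x$ is generic in $\tilde W$, the same is true for all points of $\tilde W$. Hence $\tilde W=U^n_\Omega$, contrary to the assumption $c_n>0$.
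\end{proof}

Suppose that $\alpha'=\alpha$. Claims \ref{cl:sum} and \ref{cl:alpha} give
\begin{equation*}
\dim(Y+Q)=\dim Y<\pi .
\end{equation*}
So for every $q\in Q$, the translate $Y+q$ equals the closure of $Y+Q$. Let $G$ be the subgroup of $J=\Pic^0(C,\Delta)$ generated by $Q-Q$. It is closed and connected. It stabilizes $Y$, so $G\neq J$.

Using Claim \ref{cl:free} we compute
\begin{equation*}
\td(a/F)=\td(a/K_2(C))=\dim P+(r-j)-\gamma\geq\dim P-j=j-c_j>0 .
\end{equation*}
The divisor $a$ is generic in $C^{(j)}$ over $k(C)$ and $j\leq g$, so $h^0(C,a)=1$. Thus $a$ is determined by its class in $\Pic^j(C)$, and the image of $Q$ in $\Pic^j(C)$ has positive dimension. Therefore $G$ has a nonzero image in $\Jac(C)$. As $\Jac(C)$ is simple, $G$ maps onto it.

It follows that $J/G$ is a quotient of the maximal torus of $J$, so it is a nontrivial torus. Hence $J$ has a nontrivial character, and $C\setminus D$ has a nonconstant unit, see Section \ref{sec:Jac}. This contradicts the assumption that $(X,D,L)$ is simple. Proposition \ref{prop:defect} is proved. \qed

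\section{Proof of Proposition \ref{prop:simple}: generic hyperplane sections}\label{sec:simple}

Put $L=\ell H$, where $\ell\geq3$ is so large that $L-D$ is very ample and $p_a(L)>0$. By \cite[Expos\'e XVII]{SGA7}, the system $|L|$ contains a Lefschetz pencil. Each member of this pencil is smooth or has exactly one singular point, which is a node. Let $C$ be generic in $|L|$ over $k$. Proposition \ref{prop:simple} is the conjunction of Lemmas \ref{lem:Jac-simple} and \ref{lem:units} below.

\begin{lemma}\label{lem:Jac-simple}
The abelian variety $\Jac(C)$ is simple.
\end{lemma}
\begin{proof}
Let $C'$ be the geometric generic member of a Lefschetz pencil, and fix a prime $l\neq\cha k$. Since $X$ is rational, the vanishing cycles span $H^1(C',\Q_l)$, see \cite[\S 4.3]{Del80}. By the theorem of Kazhdan--Margulis \cite[Th\'eor\`eme 5.10]{Del74}, the monodromy group is open in the symplectic group of this space. So its subgroups of finite index act irreducibly. An abelian subvariety of $\Jac(C')$ is defined over a finite extension of the function field of the pencil, hence it gives a subspace invariant under such a subgroup. Thus $\Jac(C')$ is simple. It is a specialization of $\Jac(C)$, so the latter is simple, too.
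\end{proof}

\begin{lemma}\label{lem:reducible}
The closed set $R\subseteq|L|$ of reducible or nonreduced members has codimension at least two.
\end{lemma}
\begin{proof}
It is enough to show that a Lefschetz pencil does not meet $R$. Its members are reduced and connected, with at most one node. So a reducible one is a sum $A+B$ with $A\cdot B=1$. Then $A^2=L\cdot A-1\geq\ell-1\geq2$, and similarly $B^2\geq2$. This contradicts the Hodge index theorem.
\end{proof}

\begin{lemma}\label{lem:units}
Every unit on $C\setminus D$ is constant.
\end{lemma}
\begin{proof}
Fix an integral curve $B\in|L-D|$ which is defined over $k$ and is not a component of $D$. Let $k'$ be the algebraic closure of $k(C)$. Over $k'$, consider the pencil spanned by $C$ and $D+B$. By Lemma \ref{lem:reducible}, the lines joining the point $D+B$ to other points of $R$ are not dense in $|L|$. So all members of our pencil except $D+B$ are integral.

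The curve $C$ meets $D+B$ transversally, in smooth points of the latter. Let $\tilde X\to X_{k'}$ be the blowup of these points, and let $E_p$ be the exceptional curve over $p$. The pencil gives a morphism $\tilde X\to\P^1$. One of its fibers is $\tilde B+\sum_i\tilde D_i$, where $\tilde B$ and $\tilde D_i$ are the proper transforms of $B$ and of the components $D_i$ of $D$. The other fibers are integral.

The generic fiber $C_t$ is again generic in $|L|$ over $k$, so it suffices to prove the lemma for $C_t$. We have $C_t\cap D=C\cap D$. Let $\sum_{p\in C\cap D}n_pp$ be the divisor of a unit on $C_t\setminus D$, taken over an algebraically closed extension of $k'(t)$. This divisor is defined over $k'(t)$, so it is principal already over $k'(t)$. Hence $\sum_pn_pE_p$ is linearly equivalent to a vertical divisor on $\tilde X$, that is,
\begin{equation*}
\sum_{p\in C\cap D}n_pE_p\sim b\tilde B+\sum_ia_i\tilde D_i
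\end{equation*}
for some integers $b$ and $a_i$. Intersecting with $E_q$ for a point $q\in C\cap B$, we get $b=0$. Pushing forward to $X$, we get $\sum_ia_iD_i\sim0$. Every unit on $X\setminus D$ is constant, so all $a_i$ vanish. Thus $\sum_pn_pE_p\sim0$, and therefore $n_p=0$ for all $p$, as needed.
\end{proof}

\end{document}
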